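\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathcal F}

\title{Odd order equations $q_{tt}=F$ with higher symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study analytic equations $q_{tt}=F$ with dispersion law $\omega\sim\xi^{n/2}$, $n$ odd, that have symmetries of arbitrarily high order. For every $n\ge5$ such an equation is contact equivalent to a linear one. The function $F$ may depend on $x,t$ and be nonlinear in the highest derivative. For $n=3$ and a constant leading coefficient we find the normal forms. They include a family parametrized by solutions of the KP equation, and all their solutions come from linear systems.
\end{abstract}

\section{Introduction}

The subject of this paper is the class of equations
\begin{equation}\label{eq}
q_{tt}=F(x,t,q,q_1,\dots,q_n,\,q_t,q_{t1},\dots,q_{tm}),\qquad
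f=\frac{\partial F}{\partial q_n}\ne0,
\end{equation}
where $n=2m+1\ge3$, $q_i=\partial_x^iq$ and $q_{ti}=\partial_x^iq_t$. At high frequencies they have the dispersion law $\omega\sim\xi^{n/2}$. We ask which of them have higher symmetries.

The basic nonlinear example is
\begin{equation}\label{basic}
q_{tt}=q_{xxx}+3q_xq_{xt}+(q_t-3q_x^2)q_{xx}.
\end{equation}
Hern\'andez Heredero, Shabat and Sokolov \cite{HSS} classified equations (\ref{eq}) with $n=3$, $f=1$ and no explicit $x,t$. They obtained two nonlinear families. The first has coefficients elliptic in $q$ and degenerates to (\ref{basic}), and the second is rational in $q_x$. To each family they attached a linearizable pair of evolution equations, which they used to produce particular solutions.

For arbitrary odd order, the strongest result known to us is due to Novikov and Wang \cite{NW}. They treated related two-component systems that are polynomial and homogeneous, with a dependent variable of positive weight. In scalar form their list consists of (\ref{basic}) and the equations obtained from $\psi_{tt}=\partial_x^n\psi$ by $q=\log\psi$. Their tool is the symbolic method \cite{SW,MNW}, which expands the equation about the zero solution. The recent global results \cite{MNW26} for systems with diagonal linear part also concern polynomials. Non-polynomial equations $q_{tt}=F$ have been classified one order at a time, using formal recursion operators \cite{HSS,CH}.

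In Section 2 we settle all orders $n\ge5$ with no restriction on $F$ except analyticity. One symmetry of sufficiently high order forces (\ref{eq}) to be contact equivalent to a linear equation (Theorem 1). Thus the phenomenon found in \cite{HSS} is confined to order three. We borrow the divisibility argument of the symbolic method, but apply it to the leading part of the Hessian of $F$ at an arbitrary point of the jet space.

For $n=3$ and $f=1$ we extend the classification of \cite{HSS} to equations depending on $x$ and $t$, again assuming only one symmetry (Theorem 2). The elliptic family turns out to be a special case of a family whose coefficients are given by a solution of the Kadomtsev--Petviashvili (KP) equation.

In Section 3 we show that \emph{every} analytic solution of the third order equations on our list is obtained from a linear system (Theorem 3). We also get equations with infinitely many symmetries from algebraic curves of any genus. Third order equations with non-constant $f$ are not classified here.

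\section{Classification of odd order equations.}

\subsection{Integrability conditions.}

All functions are complex analytic. All statements are local and refer to a generic point.

We give $q_i$ the weight $2i$ and $q_{ti}$ the weight $n+2i$. Since $n$ is odd, there is at most one variable $u_s$ of each weight $s$, and the weights $1,3,\dots,n-2$ do not occur. The \emph{weight} of a function of $x,t,u_s$ is the largest $s$ for which it depends on $u_s$. Thus $F$ has weight $2n$. The total derivatives $D_x$ and $D_t$ have weights $2$ and $n$.

The Fr\'echet derivative of $h$ is $h_*=A_h+B_hD_t$, where $A_h=\sum h_{q_i}D_x^i$ and $B_h=\sum h_{q_{ti}}D_x^i$. Put
\[
F_*=M+ND_t,\qquad \F=D_t^2-F_*.
\]
A symmetry $q_\tau=G$ is a solution of $\F(G)=0$, and it may depend on $x,t$. It defines a derivation $D_\tau$ commuting with $D_x$ and $D_t$. From now on $G$ is a symmetry of weight
\[
k=2i+jn>n,\qquad j\in\{0,1\}.
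\]
Following \cite{HSS}, we write $G_*=A+BD_t$ and $\bar G_*=G_*+2B_t+[B,N]$.

Let $\Omega$ be the space of forms $\sum h_s\,du_s$, where $d$ treats $x,t$ as parameters. Let $\Omega_l$ consist of the forms with $s\le l$. The three derivations act on $\Omega$ and commute with $d$. They act on $\Omega\otimes\Omega$ (the tensor product over functions) by the Leibniz rule. The Hessian of $h$ is
\[
H_h=\sum_{s,s'}\frac{\partial^2h}{\partial u_s\,\partial u_{s'}}\,du_s\otimes du_{s'}.
\]

\medskip\noindent{\bf Lemma 1.} \emph{The following identities hold:}
\begin{gather}
\F\,(D_\tau-G_*)=(D_\tau-\bar G_*)\,\F,\label{op}\\
\F(H_G)=(D_\tau-\bar G_*)(H_F).\label{hess}
\end{gather}

\noindent{\bf Proof.} In the difference of the two sides of (\ref{op}), the terms with $D_\tau$, $D_t^3$ and $D_t^2$ cancel. This difference annihilates $dq$, because $\F$ and $D_\tau-G_*$ do. The forms $D_x^ldq$, $D_x^lD_tdq$ are independent, so the difference is zero.

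The chain rule gives $H_{Dh}=D(H_h)+\sum_s h_{u_s}H_{Du_s}$ for each of our derivations $D$. Hence $H_{D_xh}=D_xH_h$ and
\[
H_{D_th}=D_tH_h+B_hH_F,\qquad
H_{D_\tau h}=D_\tau H_h+A_hH_G+B_hH_{D_tG}.
\]
Since $B_{D_tG}=A+B_t+BN$, we obtain
\begin{align*}
H_{D_t^2G}&=D_t^2H_G+(BD_t+A+2B_t+BN)H_F,\\
H_{D_\tau F}&=D_\tau H_F+F_*H_G+NBH_F.
\end{align*}
The equality $D_t^2G=D_\tau F$ now gives (\ref{hess}). $\square$

\medskip
Put $r=f^{-1/n}$ and assign to $dq_l$ and $dq_{tl}$ the monomials $(r\lambda^2)^l$ and $(r\lambda^2)^l\lambda^n$. For a tensor $U\ne0$, use $\lambda$ in the first factor and $\mu$ in the second, and keep the terms of highest total degree. The result $[U]$ is the \emph{symbol} of $U$. Let $g\lambda^k$ be the leading term of $dG$.

The derivations $D_x$, $D_t$, $D_\tau$ multiply symbols by $r(\lambda^2+\mu^2)$, $\lambda^n+\mu^n$, $g(\lambda^k+\mu^k)$ respectively. The operator $\bar G_*-G_*$ has weight less than $k$. Therefore $\F$ multiplies symbols by $P$, and $D_\tau-\bar G_*$ multiplies them by $gQ_k$, where
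\begin{align*}
P&=(\lambda^n+\mu^n)^2-(\lambda^2+\mu^2)^n,\\
Q_k&=\lambda^k+\mu^k-(\lambda^2+\mu^2)^i(\lambda^n+\mu^n)^j.
\end{align*}
We call $k$ \emph{resonant} if $P$ and $Q_k$ have a common zero with $\lambda\mu\ne0$.

To control resonances we use the Skolem--Mahler--Lech theorem \cite{Lech}: the zeros of a complex linear recurrence sequence form a finite set together with finitely many arithmetic progressions. Its use in the theory of symmetries goes back to Beukers, Sanders and Wang (see \cite{BSW}).

\medskip\noindent{\bf Lemma 2.} \emph{For each $n$ only finitely many weights $k>n$ are resonant. For $n=3$ there are none.}

\medskip\noindent{\bf Proof.} Since $n$ is odd, $\lambda^2+\mu^2\ne0$ at a zero of $P$ with $\lambda\mu\ne0$. After rescaling we may assume
\[
\lambda^2+\mu^2=\lambda^n+\mu^n=1.
\]
There are finitely many such points, and at each of them $Q_k=\lambda^k+\mu^k-1$.

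Suppose that this vanishes for infinitely many $k$. Then it vanishes on a progression, say with difference $l$. Geometric sequences with distinct ratios are linearly independent, so $\lambda^l=\mu^l=1$. Two numbers of modulus one with sum $1$ are primitive sixth roots of unity. Hence $\lambda^2$ and $\lambda^n$ both have order $6$. The first fact implies that $\lambda$ has order $12$, and then the second is impossible for odd $n$.

For $n=3$ we have $\lambda\mu=3/2$ and $\lambda+\mu=-2$. The numbers $w_k=\lambda^k+\mu^k$ satisfy $w_2=w_3=1$ and $w_{k+2}=-2w_{k+1}-\frac32w_k$. By induction, the $2$-adic valuation of $w_k$ is $1-\lfloor k/2\rfloor$. So $w_k\ne1$ for $k\ge4$. $\square$

\medskip\noindent{\bf Lemma 3.} \emph{Let $k$ be non-resonant. Suppose that $U\in\Omega_{2n}\otimes\Omega_{2n}$ is symmetric and nonzero, and that}
\begin{equation}\label{coc}
\F(\tilde U)=(D_\tau-\bar G_*)(U)
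\end{equation}
\emph{for some $\tilde U\in\Omega\otimes\Omega$. Then $[U]=P\pi$, where $\pi$ is a symmetric homogeneous polynomial of degree at most $2$ in each variable. If $n\ge5$, then $\pi$ is a function times $1$, $\lambda^2+\mu^2$ or $\lambda^2\mu^2$.}

\medskip\noindent{\bf Proof.} We have $P[\tilde U]=gQ_k[U]$, and the polynomial $P/(\lambda\mu)^2$ is coprime to $Q_k$. Since $P$ has degree $2n-2$ in $\mu$, it follows that
\[
[U]=P\pi,\qquad [\tilde U]=gQ_k\pi,\qquad \pi=\sum_{l=-2}^2\pi_l(\lambda)\mu^l.
\]
Neither symbol contains an odd power of $\mu$ below $\mu^n$. Omitting $\mu^4,\mu^6,\dots$ and all powers above $\mu^n$, we have
\[
P=-n\lambda^{2n-2}\mu^2+2\lambda^n\mu^n,\qquad
Q_k=-i\lambda^{k-2}\mu^2-j\lambda^{k-n}\mu^n.
\]
For odd $l<n-4$, the coefficients of $\mu^{l+2}$ in $P\pi$ give successively $\pi_l=0$. The coefficients of $\mu^{n-2}$ in the two symbols then give
\[
n\lambda^{n-2}\pi_{n-4}-2\pi_{-2}=0,\qquad i\lambda^{n-2}\pi_{n-4}+j\pi_{-2}=0.
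\]
The determinant is $k\lambda^{n-2}\ne0$. Thus $\pi_{-2}=\pi_{-1}=0$, and also $\pi_1=0$ if $n\ge5$. The same holds for powers of $\lambda$, because $\pi$ is symmetric. $\square$

\subsection{Equations of order five and higher.}

{\bf Theorem 1.} \emph{Let $n\ge5$, and let equation (\ref{eq}) have a symmetry of non-resonant weight $k>n$. Then a contact transformation preserving $t$ takes it to a linear equation. In particular, this holds if (\ref{eq}) has symmetries of arbitrarily high weight.}

\medskip\noindent{\bf Proof.} We first show that
\begin{equation}\label{cob}
H_F=\F(\Gamma)\quad\mbox{for a symmetric }\Gamma\in\Omega_2\otimes\Omega_2.
\end{equation}
The Leibniz rule gives
\begin{equation}\label{leib}
\F(\alpha\otimes\beta)=\F(\alpha)\otimes\beta-nf\,D_x^{n-1}(\alpha)\otimes D_x\beta+\cdots,
\end{equation}
where in the omitted terms $\alpha$ is acted on by operators of weight less than $2n-2$. Moreover, $\F(dq)=0$ and $\F(dq_1)=\sum_sD_x(F_{u_s})\,du_s$. By this and the symmetry between the factors, $\F$ maps $\Omega_2\otimes\Omega_2$ into $\Omega_{2n}\otimes\Omega_{2n}$.

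By (\ref{hess}), the pair $U=H_F$, $\tilde U=H_G$ satisfies (\ref{coc}). If $U\ne0$, then the polynomial $\pi$ of Lemma 3 is the symbol of a symmetric tensor $\Gamma'\in\Omega_2\otimes\Omega_2$. By (\ref{op}), the pair
\[
U-\F(\Gamma'),\qquad \tilde U-(D_\tau-G_*)(\Gamma')
\]
again satisfies (\ref{coc}), and its first member has lower degree. Repeating this step, we reach $U=0$. This proves (\ref{cob}).

We shall use the following observation. \emph{If $dh=D_x\gamma$ with $\gamma\in\Omega_l$, then $h=D_xX$ for a function $X$ of weight at most $l$.} Indeed, $D_x(d\gamma)=0$, and $D_x$ is injective on tensors because it multiplies symbols by a nonzero polynomial. So $\gamma=dX$. The difference $h-D_xX$ depends only on $x,t$ and can be absorbed in $X$.

Write $\Gamma=dq_1\otimes\gamma+dq\otimes\gamma_0$ and compare the terms of (\ref{cob}) with first factor $dq_n$. By (\ref{leib}),
\begin{equation}\label{sep}
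df=D_x(f)\gamma-nfD_x\gamma,\qquad\mbox{that is,}\qquad dr=D_x(r\gamma).
\end{equation}
Hence $r=D_xX$ with $X=X(x,t,q,q_1)$. The vector field
\[
X_{q_1}(\partial_x+q_1\partial_q)-(X_x+q_1X_q)\,\partial_{q_1}
\]
is nonzero. Let $Y(x,t,q,q_1)$ be a first integral of it that is independent of $X$ for fixed $t$. The contact form $dq-q_1dx$ vanishes on this field, so for fixed $t$ it is a combination of the differentials of $X$ and $Y$. Therefore $\bar x=X$, $\bar t=t$, $\bar q=Y$ is a contact transformation.

This transformation multiplies variations of $q$ by a function $\eta(x,t,q,q_1)\ne0$, while
\[
D_x=r\bar D_x,\qquad D_t=\bar D_t+D_t(X)\bar D_x.
\]
Weights of operators are thus preserved. The new linearization operator is $\eta\F\eta^{-1}$, with leading part $\bar D_t^2-\bar D_x^n$. The new symmetry $\eta G$ again has weight $k$, since $\eta$ and $X$ have weight at most $2$. So we may assume that $f=1$.

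Now (\ref{sep}) gives $\gamma=0$. As $\Gamma$ is symmetric, $\gamma_0\in\Omega_0$. The terms of (\ref{cob}) with first factor $dq_{n-1}$ give
\begin{equation}\label{sub}
dF_{q_{n-1}}=-nD_x\gamma_0.
\end{equation}
Hence $F_{q_{n-1}}=-nD_xR$ with $R=R(x,t,q)$. Put $\bar q=\varphi(x,t,q)$, where $\varphi_q=e^{-R}$. This replaces $\F$ by $e^{-R}\F e^{R}$, which has no term in $D_x^{n-1}$.

For the new equation, (\ref{sub}) gives $\gamma_0=0$, and so $H_F=0$. Its right-hand side is therefore affine in the $u_s$. Subtracting a particular solution removes the free term. The last assertion of the theorem follows from Lemma 2. $\square$

\medskip\noindent{\bf Corollary 1.} \emph{Let $n\ge5$, $f=1$, and let $F$ be independent of $x,t$. Then (\ref{eq}) has symmetries of arbitrarily high weight if and only if a substitution $q\to\varphi(q)$ makes $F$ affine with constant coefficients.}

\medskip
Indeed, (\ref{sub}) shows that $\gamma_0$ does not depend on $x,t$. We can thus take $R=R(q)$ with $dR=\gamma_0$, which makes $F_{q_{n-1}}$ constant and $H_F$ zero. Conversely, an affine equation with constant coefficients has the symmetries $q_1,q_2,\dots$.

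\subsection{Canonical densities of third order equations.}

We turn to the equations
\begin{equation}\label{third}
q_{tt}=q_{xxx}+\Phi(x,t,q,q_x,q_t,q_{xx},q_{xt}).
\end{equation}
We keep the letter $F$ for the whole right-hand side and write $p=q_1$. Then
\[
\F=D_t^2-D_x^3-aD_xD_t-bD_x^2-cD_t-eD_x-F_q,
\]
where $a=F_{q_{t1}}$, $b=F_{q_2}$, $c=F_{q_t}$, $e=F_p$. The class (\ref{third}) and the weight of $G$ are preserved by the transformations
\begin{equation}\label{tr}
\bar t=\int\kappa(t)^3\,dt,\qquad \bar x=\kappa(t)^2x+\nu(t),\qquad \bar q=\varphi(x,t,q).
\end{equation}

The next lemma is a version of Theorem 2 of \cite{HSS} that needs one symmetry and allows explicit $x,t$. Generating densities by a Riccati equation is an idea of Chen, Lee and Liu \cite{CLL}.

Let $\rho,\sigma$ be Laurent series in $\lambda^{-1}$ whose coefficients are functions of $x,t,u_s$. Put $\nabla_x=D_x+\rho$ and $\nabla_t=D_t+\sigma$. For an operator $\mathcal A=\sum\alpha_{ll'}D_x^lD_t^{l'}$ put $\mathcal A^\nabla=\sum\alpha_{ll'}\nabla_x^l\nabla_t^{l'}$.

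\medskip\noindent{\bf Lemma 4.} \emph{Let (\ref{third}) have a symmetry of weight $k\ge7$. After a transformation (\ref{tr}) there are series}
\[
\rho=\lambda^2+\rho_1\lambda+\rho_0+\cdots,\qquad
\sigma=-\lambda^3+\sigma_1\lambda+\sigma_0+\cdots
\]
\emph{such that $D_t\rho-D_x\sigma=O(\lambda^{-3})$ and $\F^\nabla(1)=O(\lambda^{-3})$.}

\medskip\noindent{\bf Proof.} We solve
\[
\F^\nabla(1)=0,\qquad G_*^\nabla(1)=\lambda^k
\]
with $\rho=\kappa^2\lambda^2+\cdots$ and $\sigma=-\kappa^3\lambda^3+\cdots$, where $(-1)^jg\kappa^k=1$. The leading parts of the two left-hand sides are $\F_0=\sigma^2-\rho^3$ and $G_0=g\rho^i\sigma^j$. Their Jacobian
\[
J=\partial_\sigma\F_0\,\partial_\rho G_0-\partial_\rho\F_0\,\partial_\sigma G_0
=-k\kappa\lambda^{k+1}+\cdots
\]
has a nonzero leading coefficient. So the remaining coefficients of $\rho,\sigma$ are found recursively, without integration.

Suppose that $K=[\nabla_t,\nabla_x]=D_t\rho-D_x\sigma$ is nonzero, of degree $\delta\le3$. Let $\mathcal A,\mathcal B$ have weights $\alpha,\beta$ and leading parts $\mathcal A_0,\mathcal B_0$. Moving every $\nabla_t$ to the right of every $\nabla_x$, we get
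\[
\mathcal A^\nabla\mathcal B^\nabla(1)=(\mathcal A\mathcal B)^\nabla(1)
+\partial_\sigma\mathcal A_0\,\partial_\rho\mathcal B_0\,K+O(\lambda^{\alpha+\beta+\delta-6}).
\]
Identity (\ref{op}) says that $\F G_*-\bar G_*\F=D_\tau(F_*)$, and this operator has weight at most $5$. Hence
\[
0=\F^\nabla G_*^\nabla(1)-\bar G_*^\nabla\F^\nabla(1)=JK+O(\lambda^{k+\delta})+O(\lambda^5).
\]
It follows that $\delta\le4-k\le-3$.

In particular, $\kappa=\kappa(t)$, and the coefficient of $\lambda^2$ in $\sigma$ has the form $(\kappa^2)'x+\nu'(t)$. In the variables (\ref{tr}),
\[
\rho\,dx+\sigma\,dt=\lambda^2d\bar x-\lambda^3d\bar t+O(\lambda).
\]
Rewriting $\F^\nabla(1)=0$ in these variables introduces only a multiple of $K$. $\square$

\medskip
Thus $D_t\rho_l=D_x\sigma_l$ for $l=1,0,-1,-2$. Modulo $\lambda^{-3}$ we have
\[
\sigma^2+D_t\sigma=\rho^3+3\rho D_x\rho+D_x^2\rho+a(\rho\sigma+D_x\sigma)+b(\rho^2+D_x\rho)+c\sigma+e\rho+F_q.
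\]
The coefficients of $\lambda^5,\dots,\lambda^2$ give
\begin{equation}\label{dens}
\begin{aligned}
3\rho_1&=a,\qquad 3\rho_0=-b-2\sigma_1,\\
3\rho_{-1}&=c-3D_x\rho_1-\rho_1^3+\rho_1(3\rho_0+\sigma_1)-2\sigma_0,\\
3\rho_{-2}&=(\sigma_1+\rho_0)(\sigma_1+3\rho_0)-\rho_1^2\sigma_1
-3\rho_1(\rho_{-1}+\sigma_0+D_x\rho_1)\\
&\quad-3D_x\rho_0-2\sigma_{-1}-e.
\end{aligned}
\end{equation}
A substitution $\bar q=\varphi(x,t,q)$ adds $D_x\log\varphi_q$ to $\rho_0$ and $D_t\log\varphi_q$ to $\sigma_0$. It leaves the other coefficients unchanged.

\medskip\noindent{\bf Lemma 5.} \emph{If $D_t\varrho=D_x\varsigma$ and $\varrho=\varrho(x,t,q,p)$, then $\varrho=D_xR$ and $\varsigma=D_tR$ for some $R(x,t,q)$.}

\medskip\noindent{\bf Proof.} The flux $\varsigma$ has weight at most $3$. The terms with $q_{t1}$ and $q_2$ give $\varsigma_{q_t}=\varrho_p$ and $\varsigma_p=0$. So $\varrho=\alpha p+\beta$ and $\varsigma=\alpha q_t+\gamma$, where $\alpha,\beta,\gamma$ depend on $x,t,q$. The remaining terms say that $\alpha\,dq+\beta\,dx+\gamma\,dt$ is closed. $\square$

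\subsection{List of third order equations.}

{\bf Theorem 2.} \emph{Let (\ref{third}) have a symmetry of weight at least $7$. Then a transformation (\ref{tr}) takes it to a linear equation or to one of the equations}
\begin{gather}
D_t\big(q_t-q_x^2+V_z\big)=D_x\big(q_{xx}+q_xq_t-q_x^3+3V_zq_x+\tfrac12V_{zz}+\tfrac32V_x\big),\label{I}\\
D_t\Big(\frac{q_t}{q_x}-\varepsilon q\Big)=D_x\Big(\frac{q_{xx}}{q_x}+\frac{q_t^2}{q_x^2}-3\varepsilon\frac{qq_t}{q_x}+3\varepsilon q^2\Big),\quad\varepsilon\in\{0,1\}.\label{II}
\end{gather}
\emph{In (\ref{I}) the partial derivatives of $V(x,t,z)$ are evaluated at $z=q$, and $V$ satisfies the potential KP equation}
\begin{equation}\label{KP}
4V_{zt}+V_{zzzz}-12V_zV_{zz}+3V_{xx}=0.
\end{equation}

\noindent{\bf Proof.} Apply Lemma 4. If $H_F=0$, the equation is linear up to a removable free term. Otherwise apply Lemmas 2 and 3 to $U=H_F\in\Omega_5\otimes\Omega_5$. Here
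\[
P=-3\lambda^4\mu^2+2\lambda^3\mu^3-3\lambda^2\mu^4,
\]
so $\pi$ has degree at most $1$ in each variable. It is a nonzero multiple of $1$, $\lambda+\mu$ or $\lambda\mu$. Reading off $da$ and $db$ from $H_F$, we get three cases:
\begin{enumerate}
\item $a$ depends only on $x,t,q$, and $b$ has weight $2$;
\item $a$ has weight $2$, $b$ has weight $3$, and $a_p=3b_{q_t}$;
\item $a$ has weight $3$, and $3b_{q_2}=-2a_{q_t}$.
\end{enumerate}

\emph{Case 1.} By Lemma 5, $\rho_1$ and $\sigma_1$ depend only on $x,t$. Then $\rho_0$ has weight $2$, so $\rho_0=D_xR$. A substitution with $\varphi_q=e^{-R}$ makes $\rho_0=0$. The new coefficients $a,b$ depend only on $x,t$, which fits none of the three cases. Hence $H_F=0$ for the new equation.

\emph{Case 2.} By Lemma 5, $\rho_1=D_xz$ and $\sigma_1=D_tz$, where $z=z(x,t,q)$ and $z_q\ne0$. Take $z$ as the new $q$. Then
\[
a=3p,\qquad \sigma_1=q_t,\qquad b=q_t+3\beta(x,t,q,p),\qquad \rho_0=-q_t-\beta.
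\]
Put $\Sigma=-\sigma_0$. The terms with $q_3$, $q_{t1}$, $q_2$ in $D_t(q_t+\beta)=D_x\Sigma$ give
\[
\Sigma_{q_2}=1,\qquad \Sigma_{q_t}=3p+\beta_p,\qquad \Sigma_p=q_t+3\beta.
\]
So $\beta_{pp}=-2$, and for some functions $\beta_0,\beta_1,w$ of $x,t,q$,
\[
\beta=-p^2+\beta_1p+\beta_0,\qquad
\Sigma=q_2+(p+\beta_1)q_t-p^3+\tfrac32\beta_1p^2+3\beta_0p+w.
\]
Since $F=D_x\Sigma-D_t\beta$, we find $c=q_2+\beta_{1,x}-\beta_{0,q}$ and
\[
3\rho_{-1}=2\beta_1q_t+3\beta_0p+\beta_{1,x}-\beta_{0,q}+2w.
\]
The flux $\varsigma=3\sigma_{-1}$ must satisfy $\varsigma_{q_t}=6\beta_1p+3\beta_0$ and $\varsigma_p=2\beta_1b-2D_x\beta_1$. Cross differentiation gives $\beta_1=0$.

By Lemma 5, $\rho_{-1}=D_xV$ and $\sigma_{-1}=D_tV$ for some $V(x,t,q)$. Writing $z$ for the last argument of $V$, we get $\beta_0=V_z$ and $2w=V_{zz}+3V_x$. This is equation (\ref{I}). For it,
\[
e=3q_{t1}-6pq_2+6V_{zz}p+3V_{xz}+w_z,
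\]
and (\ref{dens}) reduces to
\[
3\rho_{-2}=\tfrac32(V_x-V_{zz})\,p+3V_z^2-\tfrac12V_{zzz}-\tfrac32V_{xz}-2V_t.
\]
By Lemma 5, the $x$-derivative of the coefficient of $p$ equals the $z$-derivative of the remaining terms. This is (\ref{KP}).

\emph{Case 3.} Put $y=\rho_1$ and $\alpha=y_{q_t}\ne0$, so that $b_{q_2}=-2\alpha$. Differentiate $D_ty=D_x\sigma_1$ with respect to $q_3$, with respect to $q_{t1}$, and twice with respect to $q_2$. We obtain
\[
\partial_{q_2}\sigma_1=\alpha,\qquad \partial_{q_t}\sigma_1=3\alpha y+y_p,\qquad \alpha b_{q_2}=2\alpha_p.
\]
Hence $\alpha_{q_t}=0$ and $\alpha_p=-\alpha^2$, so $\alpha=1/(p+\alpha_0(x,t,q))$. A substitution with $\varphi_x=\alpha_0\varphi_q$ makes $\alpha=1/p$. The equation is then $D_ty=D_x\sigma_1$ with
\begin{equation}\label{sys}
q_t=py+\theta,\qquad \sigma_1=\frac{q_2}{p}+y^2-\theta_py+\zeta,
\end{equation}
where $\theta,\zeta$ depend on $x,t,q,p$. Substitutions $q\to\varphi(t,q)$ preserve this form.

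Let a prime denote $\partial_x+p\,\partial_q$. We have
\begin{gather*}
F=pD_x\sigma_1+(y+\theta_p)q_{t1}+\theta_qq_t+\theta_t,\\
pD_xy=q_{t1}-(y+\theta_p)q_2-\theta'.
\end{gather*}
Computing $b,c$ from these formulas and substituting in (\ref{dens}), we find
\begin{align}
3\rho_0&=(3\theta_p+p\theta_{pp})\,y-\theta_p^2-p\zeta_p-2\zeta,\label{r0}\\
3\rho_{-1}&=\Big(\frac{2\theta_p}{p}-\theta_{pp}\Big)q_2-\theta_py^2+(\zeta+3\rho_0)\,y
+\frac{\theta'}{p}+\theta_q-(\theta_p)'-2\sigma_0.\label{r1}
\end{align}

Next we describe the conserved densities $\varrho(x,t,q,p,y)$. Modulo ${\rm Im}\,D_x$, the function $D_t\varrho$ equals
\[
\varrho_t+(\varrho_q-D_x\varrho_p)(py+\theta)-\sigma_1D_x\varrho_y.
\]
To be a total derivative, this must be affine in $q_2$ and $D_xy$. That gives $\varrho_{yy}=\varrho_{yp}=0$. The expression then contains no $D_xy$, so it cannot depend on $y$. The coefficient of $yq_2$ gives $\varrho_{pp}=0$, and that of $y^2$ gives $\varrho_{xy}=0$. Thus
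\begin{equation}\label{form}
\varrho=C(t,q)\,y+E(x,t,q)+D_xR(x,t,q).
\end{equation}
The terms linear in $y$ and the terms free of $y$ yield
\begin{gather}
C_q(p\theta)_p+C_t+pE_q=0,\label{c1}\\
C_{qq}p^2-C_qp\zeta+E_q\theta+E_t\in{\rm Im}\,D_x.\label{c2}
\end{gather}
Apply this to $\varrho=\rho_0$, for which $3C=3\theta_p+p\theta_{pp}$.

Suppose first that $C_q\ne0$, and take $C$ as the new $q$. Then (\ref{c1}) and $3\theta_p+p\theta_{pp}=3q$ give $\theta=qp$ and $E_q=-2q$. We may take $E=-q^2$. By (\ref{c2}), $p\zeta=D_xS$ for some $S(x,t,q)$. Now (\ref{r0}) reads
\[
2S_q+S_x/p=2q^2-3R_x-3pR_q.
\]
So $S_x=R_q=0$, and $\zeta-q^2$ depends only on $t$. This is (\ref{II}) with $\varepsilon=1$.

Suppose now that $C_q=0$. By (\ref{c1}), $C$ is constant and $E$ can be absorbed in $R$. The change $\bar x=x+3Ct$, $\bar\lambda=\lambda+C$ preserves (\ref{sys}) and the conclusion of Lemma 4. It replaces $\rho_0$ by $\rho_0-Cy+C^2$. We may therefore assume that $\rho_0=D_xR$ and $\sigma_0=D_tR$.

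Modulo ${\rm Im}\,D_x$, the first term of (\ref{r1}) is a function of $x,t,q,p$. Comparison with (\ref{form}) gives $\theta_p=0$, from the coefficient of $y^2$. It then gives $\theta_x=0$, from the term $\theta_x/p$. A substitution $q\to\varphi(t,q)$ makes $\theta=0$. Formulas (\ref{r0}) and (\ref{r1}) become
\[
\zeta=\frac{\zeta_0(x,t,q)}{p^2}-\tfrac32R_x-pR_q,\qquad
3\rho_{-1}=\Big(\frac{\zeta_0}{p^2}+\tfrac32R_x\Big)y-2R_t.
\]
Apply (\ref{form}) and (\ref{c1}) to $3\rho_{-1}$. They give $\zeta_0=0$ and $R_{xx}=R_{xt}=R_{tq}=0$. The coefficient of $p^2$ in (\ref{c2}) gives $R_{xqq}+R_{xq}R_q=0$. Differentiating this in $x$, we get $R_{xq}=0$.

Thus $R_x$ is constant and $R_q$ depends only on $q$. A substitution $q\to\varphi(q)$ makes $R_q=0$, and then $\zeta$ is constant. This is (\ref{II}) with $\varepsilon=0$. $\square$

\medskip\noindent{\bf Remarks.} Equation (\ref{basic}) is (\ref{I}) with $V=0$. The elliptic family of \cite{HSS}, with its function $\mathcal P$ and its constant denoted here by $k_0$, is (\ref{I}) for the unknown $q+k_0x/3$ and the travelling wave
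\[
V_z=2\mathcal P(z-k_0x/3)+k_0^2/9.
\]
Equations (\ref{II}) belong to the second family of \cite{HSS}, where their recursion operator is given. So explicit dependence on $x,t$ adds nothing to the second family, while the first acquires functional parameters.

Theorem 2 gives necessary conditions. As with linear equations with variable coefficients, we do not claim that every $V$ leads to higher symmetries. Corollary 2 gives a sufficient condition.

\section{Linearization procedure.}

Equation (\ref{KP}) is the condition that $\partial_x-L_2$ and $\partial_t-L_3$ commute, where
\[
L_2=\partial_z^2-2V_z,\qquad L_3=-\partial_z^3+3V_z\partial_z+\tfrac32(V_{zz}+V_x).
\]
Consider the linear system
\begin{equation}\label{lin}
\psi_x=L_2\psi,\qquad \psi_t=L_3\psi.
\end{equation}
For the equations of \cite{HSS}, the passage from linear systems to particular solutions is given in that paper, which credits the case (\ref{basic}) to V.~E.~Adler. Following the zeros of solutions of linear equations is also a classical device \cite{Cal}. The point of the next theorem is that it covers every $V$ and that no solution is lost.

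\medskip\noindent{\bf Theorem 3.} \emph{(a) Let $V$ satisfy (\ref{KP}). The analytic solutions of (\ref{I}) are exactly the simple zeros $z=q(x,t)$ of analytic solutions $\psi$ of (\ref{lin}). The function $q$ determines $\psi$ up to a constant factor.}

\emph{(b) For a solution $\psi$ of (\ref{lin}) with $V=0$, put $v=\psi$ if $\varepsilon=0$ and $v=-\psi_z/\psi$ if $\varepsilon=1$. The analytic solutions of (\ref{II}) are exactly the values of such functions $v$ at their non-degenerate critical points in $z$.}

\medskip\noindent{\bf Proof.} (a) Write (\ref{I}) as $D_t\varrho=D_x\Sigma$. Let $\psi$ satisfy the first equation in (\ref{lin}), with
\begin{equation}\label{cauchy}
\psi=0,\qquad \psi_z=e^{W(x,t)}\qquad\mbox{at }z=q(x,t).
\end{equation}
Put $h_l=e^{-W}\partial_z^l\psi$ at $z=q$. Differentiating along this surface in $x$, we get
\begin{equation}\label{rec}
h_{l+2}=D_xh_l+W_xh_l-ph_{l+1}+2e^{-W}\partial_z^l(V_z\psi),\qquad h_0=0,\ h_1=1.
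\end{equation}
In particular,
\begin{gather*}
h_2=-p,\qquad h_3=W_x+p^2+2V_z,\\
h_4=-q_2-2pW_x-p^3-4V_zp+4V_{zz}.
\end{gather*}
On the surface we also have $\psi_t=-q_te^W$ and $\psi_{tz}=(W_t+pq_t)e^W$. Hence $\chi=\psi_t-L_3\psi$ satisfies there
\begin{equation}\label{chi}
e^{-W}\chi=W_x-\varrho,\qquad e^{-W}\chi_z=W_t-\Sigma-2p(W_x-\varrho).
\end{equation}
If $\chi\equiv0$, then $W_x=\varrho$ and $W_t=\Sigma$, so $q$ solves (\ref{I}).

Conversely, given a solution $q$, define $W$ by these two equations. It is unique up to an additive constant. The surface $z=q$ is non-characteristic for $\psi_x=L_2\psi$, so the Cauchy--Kovalevskaya theorem gives a unique analytic $\psi$ with data (\ref{cauchy}). By (\ref{KP}), $\chi_x=L_2\chi$. By (\ref{chi}), $\chi$ has zero Cauchy data. Therefore $\chi\equiv0$.

(b) The functions $v$ in question are the solutions of the commuting flows
\[
v_x=v_{zz}-2\varepsilon vv_z,\qquad
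\chi:=v_t+(v_{zz}-3\varepsilon vv_z+\varepsilon v^3)_z=0.
\]
For $\varepsilon=1$ this is the Cole--Hopf correspondence. Let $v$ satisfy the first equation, with $v=q$ and $v_z=0$ at $z=Z(x,t)$. On this surface $v_t=q_t$, $v_{tz}=-Z_tp$ and
\[
v_{zz}=p,\qquad v_{zzz}=(2\varepsilon q-Z_x)\,p,\qquad v_{zzzz}=q_2+(2\varepsilon q-Z_x)^2p.
\]
Consequently, on the surface,
\[
\chi=q_t-p(Z_x+\varepsilon q),\qquad
\chi_z=q_2+p\,(Z_x^2-\varepsilon qZ_x+\varepsilon q^2-Z_t).
\]
For $p\ne0$, both vanish exactly when $Z_x$ and $Z_t$ are the density and the flux in (\ref{II}). Since the flows commute, $\chi$ satisfies the linear equation $\chi_x=\chi_{zz}-2\varepsilon(v\chi)_z$. The proof ends as in (a). $\square$

\medskip\noindent{\bf Corollary 2.} \emph{Let a differential operator $L$ in $\partial_z$ of order $k\ge2$ commute with $\partial_x-L_2$ and $\partial_t-L_3$. Then $G=-(L\psi/\psi_z)|_{z=q}$ is a local symmetry of (\ref{I}) of weight $k$.}

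\medskip\noindent{\bf Proof.} By (\ref{rec}) with $W_x=\varrho$, each $h_l$ with $l\ge2$ is a local function of weight $l$. So $G$ is local and has weight $k$. It is the derivative at $\tau=0$ of the zero of the solution $\psi+\tau L\psi$. By Theorem 3, $\F(G)$ therefore vanishes on every analytic solution of (\ref{I}). Every finite jet is the jet of such a solution, by the Cauchy--Kovalevskaya theorem in $x$. Hence $\F(G)=0$. $\square$

\medskip
Krichever's construction \cite{Kr} starts from an algebraic curve of any genus with a marked point, a local parameter $\lambda^{-1}$ and a generic divisor. Its Baker--Akhiezer function
\[
e^{\lambda z+\lambda^2x-\lambda^3t}\,(1+V\lambda^{-1}+\cdots)
\]
solves (\ref{lin}), and $V$ solves (\ref{KP}). Each function on the curve whose only pole is at the marked point gives an operator $L$ as in Corollary 2, of order equal to the order of the pole. For all these $V$, equation (\ref{I}) thus has symmetries of every sufficiently large weight.

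The case of (\ref{eq}) that remains open is $n=3$ with non-constant $f$, and similar constructions occur there. For example, let $\psi_y=\psi_{zz}$ and $\psi_t=\psi_{zzz}$. At a simple zero $z(y,t)$ of $\psi_{zz}$ put $x=\psi_z$ and $q=\psi-z\psi_z$, and regard $q$ and $y$ as functions of $x,t$. Then $q_x=-z$, $q_t=\psi_{zzz}$, $y_x=1/q_t$ and $y_t=-q_tq_{xx}$. So $q$ satisfies
\[
q_{tt}=q_t^2\,(q_tq_{xx})_x .
\]

\begin{thebibliography}{99}

\bibitem{HSS} R. Hern\'andez Heredero, A. Shabat and V. Sokolov, A new class of linearizable equations, arXiv:nlin/0301001 (2003).

\bibitem{NW} V. S. Novikov and J. P. Wang, Symmetry structure of integrable non-evolutionary equations, arXiv:nlin/0702045 (2007).

\bibitem{SW} J. A. Sanders and J. P. Wang, On the integrability of homogeneous scalar evolution equations, J. Differential Equations {\bf 147} (1998) 410--434.

\bibitem{MNW} A. V. Mikhailov, V. S. Novikov and J. P. Wang, On classification of integrable non-evolutionary equations, arXiv:nlin/0601046 (2006).

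\bibitem{MNW26} A. V. Mikhailov, V. Novikov and J. P. Wang, Global results on the classification of two-component integrable evolutionary systems, arXiv:2606.25802 (2026).

\bibitem{CH} A. Caparr\'os Quintero and R. Hern\'andez Heredero, Formal recursion operators of integrable nonevolutionary equations and Lagrangian systems, arXiv:1804.04459 (2018).

\bibitem{Lech} C. Lech, A note on recurring series, Ark. Mat. {\bf 2} (1953) 417--421.

\bibitem{BSW} F. Beukers, J. A. Sanders and J. P. Wang, On integrability of systems of evolution equations, J. Differential Equations {\bf 172} (2001) 396--408.

\bibitem{CLL} H. H. Chen, Y. C. Lee and C. S. Liu, Integrability of nonlinear Hamiltonian systems by inverse scattering method, Phys. Scripta {\bf 20} (1979) 490--492.

\bibitem{Cal} F. Calogero, Motion of poles and zeros of special solutions of nonlinear and linear partial differential equations and related ``solvable'' many-body problems, Nuovo Cimento B {\bf 43} (1978) 177.

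\bibitem{Kr} I. M. Krichever, Methods of algebraic geometry in the theory of non-linear equations, Russian Math. Surveys {\bf 32}:6 (1977) 185--213.

\end{thebibliography}
\end{document}
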